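\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{ex}[dfn]{Example}
\newtheorem{rem}[dfn]{Remark}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\X}{\mathsf X}
\newcommand{\UU}{\mathsf U}
\newcommand{\V}{\mathsf V}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\Ht}{\widetilde{\mathcal H}}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\slogan}[1]{\begin{center}\setlength{\fboxsep}{10pt}%
\fbox{\begin{minipage}{0.88\linewidth}\centering\bfseries #1\end{minipage}}\end{center}}

\begin{document}
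\title{Stochastic Transport beyond Kato Forms\\[1ex]
\Large A Characterization by Jensen's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the semigroups on sections of a bundle that are averages of a uniformly integrable transport along a given Markov process. Up to an exponential factor and an equivalent norm, they are the semigroups that satisfy Jensen's inequality $\Phi(S_t\alpha)\le P_t\Phi(\alpha)$ for one convex gauge $\Phi$. Each such semigroup determines a canonical bundle and a unique right-continuous transport on it. The process is any Borel right process, the fibers are any separable Banach spaces, and neither symmetry nor an energy form is assumed. Misumi's existence and uniqueness theorem for Kato forms is the symmetric Hilbert case in which $\Phi$ is the norm.
\end{abstract}

\chapter*{Introduction}
Let $\X$ be a Markov process with transition semigroup $(P_t)$. Our goal is to decide when a semigroup $(S_t)$ on the sections of a bundle has the form
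\[
 \<S_t\alpha(x),v\>=\E_x\<\alpha(\X_t),\UU_tv\>, \tag{R}
\]
where $\UU_t$ transports vectors along the path of $\X$.

The most general result known to us is due to Misumi \cite[Theorems 3.1.15 and 3.1.18]{Mis}. There $\X$ comes from a symmetric quasi-regular Dirichlet form, the fibers are Hilbert spaces, and $(S_t)$ comes from a \emph{Kato form}, that is, a closed symmetric form whose semigroup satisfies
\[
 |S_t\alpha|\le P_t|\alpha|. \tag{K}
\]
The conclusion is that (R) holds for a unique right-continuous transport on a canonical bundle, and that this transport consists of contractions. We remove the symmetry, the two forms and the Hilbert structure. We also replace (K) by a weaker condition, which turns out to be necessary as well as sufficient.

\section*{Why is Kato's inequality not enough?}
Many transports stretch vectors by unbounded random amounts. This already happens on the trivial line bundle.

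\medskip
\noindent\textbf{A drift.}
Let $\X$ be Brownian motion on $\mathbb R$ and let $S_tf(x)=P_tf(x+t)$. Then (R) holds with $\UU_t=\exp(\X_t-\X_0-t/2)$. Inequality (K) fails even with a constant on the right. On the other hand, $|S_tf|^2\le e^tP_t|f|^2$.

\medskip
\noindent\textbf{A jump.}
Let $\X$ jump at rate one to a uniform point of the circle. At a jump from $x$ to $y$, multiply the vector by $T(y-x)$, where $T$ is an even probability density. The resulting semigroup comes from a symmetric form. It is not a Kato form if $T$ is unbounded. If $T$ lies in no $L^r$ with $r>1$, then no power $|S_tf|^p$ is bounded by a multiple of $P_t|f|^p$ either (Example~\ref{ex:jump}).

\section*{What should replace it?}
Let $\Phi$ be a convex function on the fibers and let $\Psi$ be its Legendre transform. If $\E_x\Psi(\UU_tv)\le\Psi(v)$, then (R) and Young's inequality give
\[
 \Phi(S_t\alpha)\le P_t\Phi(\alpha). \tag{J}
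\]
When $\Phi$ is bounded on balls, $\Psi$ grows faster than linearly, so the bound on $\Psi(\UU_tv)$ expresses uniform integrability. We call $(S_t)$ a \emph{Jensen semigroup} if (J) holds for one such $\Phi$, suitably normalized (Definition~\ref{dfn:jensen}). The choice $\Phi=|\cdot|$ is (K). The choices $\Phi=|\cdot|^p$ give conditions that become weaker as $p$ increases.

\section*{How can a transport be built without an energy form?}
There are three tasks.
\begin{enumerate}
\item The semigroup is defined only almost everywhere, but the process visits null sets. We need fibers over those sets, and there is no form domain to supply them.
\item We need a right-continuous transport, although $|\UU_tv|$ is neither bounded nor monotone in $t$.
\item For the converse, we need to produce $\Phi$ from a given transport.
\end{enumerate}

Chapter~\ref{ch:real} carries out the first task. For $u$ in the range of the resolvent, (J) shows that a constant minus $\Phi(u)$ is supermedian. This gives $|u|$ a version that is right-continuous along paths, and these versions define the fibers (Theorems~\ref{thm:real-uniq} and~\ref{thm:real-ex}).

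\slogan{A Jensen semigroup determines its own bundle outside an exceptional set. We call it the fine realization.}

Chapter~\ref{ch:transport} carries out the other two. Convex duality takes the place of the contraction bound, and $|\UU_tv|$ becomes a supermartingale (Theorems~\ref{thm:uniq} and~\ref{thm:ex}).

\slogan{The fine realization carries exactly one right-continuous transport that represents the semigroup.}

For the converse, we take $\Psi$ to be the value function of an optimal stopping problem for the transported vector. Call a transport \emph{uniform} if it is uniformly integrable over starting points, unit vectors and stopping times bounded by one. Our main result is Theorem~\ref{thm:main}.

\slogan{A semigroup is represented by a uniform transport if and only if it is a Jensen semigroup, up to an exponential factor and an equivalent norm.}

\section*{What follows, and where are the limits?}
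For each $1\le p<\infty$, the inequality $|S_t\alpha|^p\le P_t|\alpha|^p$ is equivalent to the existence of a transport with $\|\UU_tv\|_{L^{p'}}\le|v|$ (Corollary~\ref{cor:power}). The case $p=1$ contains Misumi's theorem. For Hilbert fibers the transport is an almost sure limit of explicit products of kernels (Corollary~\ref{cor:product}). We also obtain a damped transport for the Hodge heat flow on tamed Dirichlet spaces from the lower Ricci bound alone (Example~\ref{ex:tamed}).

Section~\ref{sec:examples} shows that the formulation is forced. The theorem is false for $p=\infty$, and it is false if (K) is weakened by a factor $1+\varepsilon$. The converse needs gauges that are not powers and norms that are not Hilbert norms. In infinite rank, $\UU_t$ is linear almost surely but need not be a bounded operator.

We do not characterize transports that fail to be uniform. As in \cite{Mis}, the transport need not preserve lengths.

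\chapter*{Prerequisites}
For Borel right processes and excessive functions we refer to Sharpe \cite{Sha}. From Dellacherie and Meyer \cite{DM} we use three results:
\begin{itemize}
\item a supermartingale on a compact interval has right limits along the rationals (Chapter~VI, \S1);
\item the optional projection of a bounded right-continuous process is right-continuous (VI.47);
\item optional processes that agree almost surely at each bounded stopping time are indistinguishable (the section theorem, IV.84--87).
\end{itemize}
Optimal stopping in finitely many steps and convergence of Hilbert-valued martingales are in Neveu \cite{Nev}. Dirichlet forms \cite{CF,FOT} appear only in the applications.

\chapter*{Basic setting}
Let $(\X_t,\PP_x)$ be a Borel right process on a Borel subset $X$ of a compact metric space. It has shifts $\theta_t$, semigroup $(P_t)$, resolvent $(R_\lambda)$ and an isolated cemetery $\Delta$. All functions vanish at $\Delta$, and every fiber over $\Delta$ is $\{0\}$. Put $\F^0_t=\sigma(\X_s:s\le t)$. Its $\PP_x$-augmentation $(\F_t)$ is right-continuous, and stopping times refer to it.

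Fix a Borel probability measure $m$ with $mP_t\le e^tm$. Only its null sets matter. A multiple of $\mu R_1$ will do for any probability measure $\mu$. If $\mu$ is equivalent to a $\sigma$-finite excessive measure $m_0$, such as a symmetrizing measure, then so is this $m$. Since bounded continuous functions are dense, $(P_t)$ is strongly continuous on $L^1(m)$.

A Borel set is \emph{absorbing} if the process started in it almost surely stays there until it dies. A property holds \emph{quasi-everywhere} (q.e.) if it holds on an absorbing set of full measure. Countably many such properties hold on a common such set. A real Borel function $f$ is \emph{finely continuous} if $t\mapsto f(\X_t)$ is $\PP_x$-a.s.\ right-continuous for q.e.\ $x$. Bounded $\lambda$-excessive Borel functions are finely continuous, and hence so is $R_\lambda f$ for bounded Borel $f$.

The process of a symmetric quasi-regular Dirichlet form fits this setting once an exceptional set is removed. Then q.e.\ has its usual meaning, and fine continuity is quasi-continuity \cite[Chapter~3]{CF}, \cite[Theorem~4.6.1]{FOT}.

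We record four standard facts with their proofs.
\begin{enumerate}
\item[(B1)] \emph{If $m(B)=0$, then $R_1\one_B=0$ q.e. An inequality between finely continuous functions that holds a.e.\ holds q.e.}

The zero set of $R_1\one_B$ has full measure. It is absorbing because $e^{-t}R_1\one_B(\X_t)$ is a nonnegative right-continuous supermartingale. So, from q.e.\ starting point, the inequality holds along the path at almost every time, and therefore at time zero.

\item[(B2)] \emph{If $f$ is bounded and finely continuous, then so is $P_tf$.}

Indeed, $s\mapsto P_tf(\X_s)$ is the optional projection of $s\mapsto f(\X_{s+t})$.

\item[(B3)] \emph{Let $\lambda>0$. If $g\ge0$ is bounded and $P_tg\le e^{\lambda t}g$ a.e.\ for each $t$, then $g$ has a finely continuous version.}

Put $h_n=n(g-nR_{n+\lambda}g)^+$. By the resolvent equation, $R_\lambda h_n=nR_{n+\lambda}g$ a.e. These functions tend to $g$ a.e.\ along a subsequence. Along it, $\bar g=\|g\|_\infty\wedge\liminf R_\lambda h_n$ satisfies $e^{-\lambda t}P_t\bar g\le\bar g$ everywhere. Then $\lim_{t\downarrow0}e^{-\lambda t}P_t\bar g$ is $\lambda$-excessive and equals $g$ a.e.

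\item[(B4)] \emph{For a bounded stopping time $\tau$ and $s\ge0$, the $\sigma$-field $\F_{\tau+s}$ is generated by $\F_\tau$ and $(\X_{\tau+r})_{r\le s}$.}

The bounded products $F\,(G\circ\theta_\tau)(H\circ\theta_{\tau+s})$, with $F,G,H$ measurable for $\F_\tau,\F^0_s,\F^0_\infty$, generate $\F_\infty$. Conditioning on $\F_{\tau+s}$ replaces the last factor by $\E_{\X_{\tau+s}}H$.
\end{enumerate}

\chapter*{Notation}
\begin{tabular}{@{}p{0.22\textwidth}p{0.73\textwidth}@{}}
\textbf{Notation}&\textbf{Meaning}\\ \hline
$\HH$, $\Ht$ & A Banach bundle and the fine realization.\\
$\<a,v\>$, $\hat a$ & The pairing of a fiber with its dual, and $a/(1\vee|a|)$.\\
$\Phi$, $\Psi$, $\phi$ & A gauge, its Legendre transform and its radial bound.\\
$S_t$, $G_\lambda$, $\DD$ & A Jensen semigroup, its resolvent and the range of the resolvent.\\
$\CC$, $X_0$, $K_t$ & A countable subspace of $\DD$, an absorbing set, and the pointwise version of $S_t$ on that set.\\
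$\UU$, $\V$ & A transport and a transported vector.\\
$p'$, $\Q_+$ & The exponent conjugate to $p$, and the nonnegative rationals.
\end{tabular}

\chapter{Jensen Semigroups and Fine Realization}\label{ch:real}
\section*{Overview}
Section~\ref{sec:jensen} defines Jensen semigroups. Section~\ref{sec:real} constructs the fine realization and turns the semigroup into operators defined at every point of an absorbing set (Theorem~\ref{thm:kernel}).

\section*{Prior work}
Inequality (K) is the domination of Hess, Schrader and Uhlenbrock \cite{HSU}. Its quadratic version is modeled on the gradient estimate of Bakry and \'Emery \cite{BE}, and it appears for one-forms in Gigli \cite{Gig}. We follow Misumi \cite[Theorem~2.1.7]{Mis} in obtaining the fibers as completions of one countable space of sections; see also Debin, Gigli and Pasqualetto \cite{DGP}. In those works $|u|$ is regular because it has finite energy. We use supermedian functions instead, a device from the theory of subordinate scalar semigroups \cite{Mey}, \cite[Chapter~III]{BG}.

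\section{Jensen semigroups}\label{sec:jensen}
\subsection{Banach bundles and gauges}
\begin{dfn}
A \emph{Banach bundle} $\HH$ is a family $(\HH_x)_{x\in X}$ of real Banach spaces, together with a countable $\Q$-vector space $\mathcal S$ of sections whose norms are Borel and whose values are dense in every fiber. A section $\alpha$ is \emph{Borel} if $|\alpha-\xi|$ is Borel for all $\xi\in\mathcal S$.
\end{dfn}
The spaces $L^p(m;\HH)$ are defined as usual, and $L^1(m;\HH)$ is separable. Two bundles are \emph{identified a.e.} by surjective linear isometries between their fibers over a Borel set of full measure, preserving Borel sections. A \emph{renorming} replaces the fiber norms by norms that are Borel on $\mathcal S$ and equivalent to the old ones uniformly in $x$.

We give the union $\HH^*$ of the dual fibers the coordinates $x$ and $\<\xi(x),v\>$, $\xi\in\mathcal S$. It then becomes the Borel set of pairs $(x,z)\in X\times\mathbb R^{\mathcal S}$ such that $z$ is $\Q$-linear and $|z(\xi)|\le n|\xi(x)|$ for some $n$ and all $\xi$.

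\begin{dfn}
A \emph{gauge} is a family of even convex functions $\Phi\colon\HH_x\to[0,\infty)$ with $\Phi(0)=0$ such that:
\begin{enumerate}
\item $\Phi(\xi)$ is Borel for every $\xi\in\mathcal S$;
\item $\Phi(a)\le1$ if and only if $|a|\le1$;
\item $\Phi(a)\le\phi(|a|)$ for a finite, continuous, nondecreasing $\phi$ independent of $x$.
\end{enumerate}
For $v\in\HH_x^*$ we put $\Psi(v)=\sup_{a\in\HH_x}(\<a,v\>-\Phi(a))$.
\end{dfn}

\begin{lem}\label{lem:gauge}
A gauge has the following properties.
\begin{enumerate}
\item $1\wedge\Phi(a)\le|a|\le1\vee\Phi(a)$.
\item $|\Phi(a)-\Phi(b)|\le\phi\bigl(1+(|a|\vee|b|)\bigr)|a-b|$.
\item $\Psi(v)\ge0\vee(r|v|-\phi(r))$ for all $r>0$, and $\Psi(v)\le1$ if $|v|\le1$.
\item Let $b$ be a vector and $\mathsf a$ a random element of the bundle with $|\mathsf a|\le M$. Suppose that $\Phi(rb)\le\E\Phi(r\mathsf a)$ for all rational $r>0$. Then $|b|\le M$ and
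\begin{equation}\label{eq:ac}
 |b|\le\frac{M+\phi(n)\E|\mathsf a|}{n},\qquad n\ge1.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
We have $\Phi(sa)\le s\Phi(a)$ for $0\le s\le1$. Together with condition 2, this gives 1. For 2, write $b$ as a convex combination of $a$ and $b+(b-a)/|b-a|$. The weight of the second point is at most $|b-a|$, which bounds $\Phi(b)-\Phi(a)$ as required. For 3, restrict the supremum to $|a|\le r$ for the lower bound, and use $|a|\le1+\Phi(a)$ for the upper bound.

In 4 we may assume that $M$ is positive and rational. Then $\Phi(b/M)\le1$, and
\[
 n|b|/M\le1+\Phi(nb/M)\le1+\E\Phi(n\mathsf a/M)\le1+\phi(n)\E|\mathsf a|/M.\qedhere
\]
\end{proof}

\subsection{Semigroups and resolvents}
\begin{dfn}\label{dfn:jensen}
A \emph{bundle semigroup} is a semigroup $(S_t)_{t\ge0}$ of linear operators on $L^\infty(m;\HH)$ such that $S_0=I$ and $S_t\alpha\to\alpha$ in measure as $t\downarrow0$. It is a \emph{Jensen semigroup} for the gauge $\Phi$ if (J) holds a.e.\ for every $t$ and $\alpha$.
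\end{dfn}
By Lemma~\ref{lem:gauge}, inequality (J) implies
\begin{equation}\label{eq:l1}
 \|S_t\alpha\|_\infty\le\|\alpha\|_\infty,\qquad
 \|S_t\alpha\|_{L^1(m)}\le\frac{\|\alpha\|_\infty+\phi(n)e^t\|\alpha\|_{L^1(m)}}{n}.
\end{equation}

\begin{rem}\label{rem:extend}
Let $m_0$ be $\sigma$-finite and equivalent to $m$, and let $1\le r<\infty$. Suppose that a strongly continuous semigroup on $L^r(m_0;\HH)$ satisfies (J) on its bounded sections. By \eqref{eq:l1}, the operators $S_t$, $t\le T$, are uniformly equicontinuous for the $L^1(m)$-norm on each $L^\infty$-ball. They therefore extend by continuity to a Jensen semigroup. This applies to every Kato form.
\end{rem}

For the rest of this chapter, $(S_t)$ is a Jensen semigroup. The map $t\mapsto S_t\alpha$ is bounded and right-continuous in $L^1(m;\HH)$. Hence
\[
 G_\lambda\alpha=\int_0^\infty e^{-\lambda t}S_t\alpha\,dt
\]
is a limit of Riemann sums in that space. By \eqref{eq:l1}, each $S_t$ can be moved under the integral. So the resolvent equation holds, and
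\[
 \DD:=G_\lambda L^\infty(m;\HH)
\]
is independent of $\lambda>0$ and invariant under $S_t$. Convexity, applied to the Riemann sums, gives
\begin{equation}\label{eq:res}
 \Phi(\lambda G_\lambda\alpha)\le\lambda R_\lambda\Phi(\alpha)\quad\text{a.e.}
\end{equation}
For $u=G_1\alpha$ we have $u-e^{-t}S_tu=\int_0^te^{-s}S_s\alpha\,ds$. Thus, with $C_u=2\|\alpha\|_\infty$,
\begin{equation}\label{eq:lip}
 \|S_tu-S_su\|_\infty\le C_u|t-s|,\qquad\|nG_nu-u\|_\infty\le C_u/n.
\end{equation}

\begin{prp}\label{prp:fine}
For $u\in\DD$, both $\Phi(u)$ and $|u|$ have finely continuous versions.
\end{prp}
\begin{proof}\;
\begin{itemize}
\item We begin with $f=\Phi(u)$. By (J), \eqref{eq:lip} and Lemma~\ref{lem:gauge}, there is a constant $C$ such that $P_tf\ge\Phi(S_tu)\ge f-Ct$ a.e. The function $g=\|f\|_\infty+C-f$ is at least $C$. Therefore $P_tg\le g+Ct\le e^tg$ a.e., and (B3) applies.

\item We next recover the norm. For rational $r>0$, let $f_r\ge0$ be a finely continuous version of $\Phi(ru)$. Put
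\[
 n_-=\sup_r\frac{1\wedge f_r}{r},\qquad n_+=\inf_r\frac{1\vee f_r}{r}.
\]
Lemma~\ref{lem:gauge} gives $n_-\le|u|\le n_+$ a.e. Applying (B1) to each pair of terms gives $n_-\le n_+$ q.e. If $n_-<1/r<n_+$ at some point, then $f_r<1<f_r$ there, which is impossible. Hence $n_-=n_+$ q.e. Along paths, $n_-$ is lower semicontinuous from the right and $n_+$ is upper semicontinuous from the right. Their common value is the required version.\qedhere
\end{itemize}
\end{proof}

\section{Fine realization}\label{sec:real}
\subsection{Fine realization theorem}
\begin{dfn}\label{dfn:real}
A \emph{fine realization} of $(S_t)$ is a Banach bundle $\Ht$, identified a.e.\ with $\HH$, together with a Borel representative $\tilde u$ of each $u\in\DD$, such that:
\begin{enumerate}
\item $|\tilde u|$ is finely continuous, and $\widetilde{u+cw}=\tilde u+c\tilde w$ q.e.\ for $u,w\in\DD$ and $c\in\mathbb R$;
\item for some countable subset of $\DD$, the vectors $\tilde u(x)$ are dense in $\Ht_x$ for q.e.\ $x$.
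\end{enumerate}
\end{dfn}

\begin{thm}[Uniqueness of fine realization]\label{thm:real-uniq}
Let $\Ht$ and $\Ht'$ be fine realizations. There are surjective linear isometries $I_x\colon\Ht_x\to\Ht'_x$, defined and unique q.e., such that $I\tilde u=\tilde u'$ q.e.\ for every $u\in\DD$.
\end{thm}
\begin{proof}
By (B1), $|\tilde u|=|\tilde u'|$ q.e. Choose a countable $\Q$-subspace of $\DD$ that satisfies condition~2 for both realizations. For $w$ in this subspace, the rule $\tilde w(x)\mapsto\tilde w'(x)$ is q.e.\ a linear isometry between dense sets, and it determines $I_x$. For $u\in\DD$ we then have
\[
 |I\tilde u-\tilde w'|=|\tilde u-\tilde w|=|\tilde u'-\tilde w'|\quad\text{q.e.}
\]
for all these $w$. Hence $I\tilde u=\tilde u'$ q.e.
\end{proof}

\begin{thm}[Existence of fine realization]\label{thm:real-ex}
Every Jensen semigroup has a fine realization. The gauge extends to it, with the same $\phi$, in such a way that $\Phi(\tilde u)$ is finely continuous for all $u\in\DD$. If the fibers of $\HH$ are Hilbert spaces, or Hilbert spaces of dimension at most $d$, then so are those of $\Ht$. If $\Phi=|\cdot|^p$ on $\HH$, then $\Phi=|\cdot|^p$ on $\Ht$.
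\end{thm}
\begin{proof}\;
\begin{itemize}
\item We first choose a countable space of sections. Start with the functions $1\wedge k\operatorname{dist}(\cdot,X\setminus O)$, where $k\in\mathbb N$ and $O$ runs through a countable base of $X$. Let $\mathcal A$ be the class they generate under products and $f\mapsto1-f$. Choose $(\alpha_k)$ dense in the unit ball of $L^\infty(m;\HH)$ for the $L^1(m)$-norm. Let $\CC\subset\DD$ be the smallest $\Q$-vector space that contains all $G_1\alpha_k$ and is stable under
\[
 u\mapsto S_qu,\qquad u\mapsto G_nu,\qquad u\mapsto G_n(f\hat u)
 \qquad(q\in\Q_+,\ n\in\mathbb N,\ f\in\mathcal A).
\]
Both $\mathcal A$ and $\CC$ are countable.

\item We next build the fibers. Let $[u]$ be a finely continuous version of $|u|$. By (B1), $u\mapsto[u](x)$ is a seminorm on $\CC$ for q.e.\ $x$. Let $\Ht_x$ be the completion of the quotient by its kernel, and let $\tilde u(x)$ be the class of $u$. At the remaining points put $\Ht_x=\{0\}$.

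Define $\Phi(\tilde u(x))$ as the value at $x$ of a finely continuous version of $\Phi(u)$. On $\CC$, the following are countably many relations between finely continuous functions: nonnegativity, evenness, convexity with rational weights, the bound by $\phi$, and parts 1 and 2 of Lemma~\ref{lem:gauge}. They hold q.e., and we replace the fiber by $\{0\}$ elsewhere. By part 2, $\Phi$ is well defined and extends continuously to $\Ht_x$. By part 1, the extension is a gauge. The same reasoning preserves the parallelogram law, the vanishing of Gram determinants of size $d+1$, and the relation $\Phi=|\cdot|^p$.

\item We now represent an arbitrary $u=G_1\alpha$. Take an integer $M\ge\|\alpha\|_\infty$ and indices $k_j$ with $M\alpha_{k_j}\to\alpha$ a.e. Put $u_j=MG_1\alpha_{k_j}\in\CC$. By \eqref{eq:res}, \eqref{eq:ac} and (B1),
\[
 [u_j-u]\le\frac{2M+\phi(n)R_1|M\alpha_{k_j}-\alpha|}{n}\quad\text{q.e.}
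\]
Dominated convergence and (B1) give $[u_j-u]\to0$ q.e. The triangle inequality holds q.e., so $\tilde u_j$ converges q.e.\ to a section $\tilde u$. Any sequence in $\CC$ with $[u_j-u]\to0$ q.e.\ has the same limit. It follows that $u\mapsto\tilde u$ is linear q.e.\ and that $|\tilde u|=[u]$ q.e. By part 2 of Lemma~\ref{lem:gauge}, $\Phi(\tilde u)$ agrees q.e.\ with the finely continuous version of $\Phi(u)$.

\item It remains to identify $\Ht$ with $\HH$. For a.e.\ $x$, the rule $\tilde u(x)\mapsto u(x)$, $u\in\CC$, extends to an isometry. Every bounded section $\alpha$ is the $L^1$-limit of $nG_n\alpha\in\DD$, and hence an a.e.\ limit of elements of $\CC$. Applying this to $\hat\xi$ for $\xi\in\mathcal S$ shows that the isometry is onto for a.e.\ $x$. By the preceding step, it sends $\tilde u$ to $u$ a.e.\ for each $u\in\DD$.\qedhere
\end{itemize}
\end{proof}

\subsection{Transition operators}
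Keep $\mathcal A$ and $\CC$ from the last proof. By (B1), (B2), \eqref{eq:ac} and \eqref{eq:res}, there is an absorbing set $X_0$ of full measure on which the following hold for all $u\in\CC$.
\begin{enumerate}
\item[(a)] $|\tilde u|\le\|u\|_\infty$, and $|\tilde u|$ and $\Phi(\tilde u)$ are right-continuous along almost every path.
\item[(b)] $\Phi(\widetilde{S_qu})\le P_q\Phi(\tilde u)$ for $q\in\Q_+$.
\item[(c)] For $f\in\mathcal A$, $a\in\Q\cap[0,1]$ and $k,n\in\mathbb N$, with $g=f/(1\vee|\tilde u|)$,
\[
 \bigl|n\widetilde{G_n(f\hat u)}-an\widetilde{G_nu}\bigr|
 \le\frac{\|u\|_\infty}{k}\bigl(1+\phi(k)\,nR_n|g-a|\bigr).
\]
\end{enumerate}
From now on we restrict the process and $\Ht$ to $X_0$, and we omit the tilde on elements of $\CC$.

\begin{lem}\label{lem:density}
Let $\mathcal M$ be a set of sections of $\Ht$ that is closed under pointwise limits of sequences and contains every $u\in\CC$ with $|u|\le1$. Then $\mathcal M$ contains every Borel section $\beta$ with $|\beta|\le1$.
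\end{lem}
\begin{proof}
In (c), $nR_n|g-a|(x)\to|g(x)-a|$ by (a), and $nG_nu(x)\to u(x)$ by (a) and \eqref{eq:lip}. Let $n\to\infty$, then $a\to g(x)$, and then $k\to\infty$. This gives $nG_n(f\hat u)\to f\hat u$ pointwise.

For $u_i\in\CC$ and $g_i\in\mathcal A$, consider the finite sum
\[
 \gamma=\sum_ig_i\prod_{j<i}(1-g_j)\,\hat u_i.
\]
We have $|\gamma|\le1$. So $nG_n\gamma\in\CC$ has norm at most one, and its pointwise limit $\gamma$ lies in $\mathcal M$. Treating one $g_i$ at a time, we may take the $g_i$ in the closure of $\mathcal A$ under pointwise limits of sequences. That closure is stable under products and $f\mapsto1-f$, and it contains the indicators of a countable base. It therefore contains all Borel indicators.

Thus $\sum_i\one_{B_i}\hat u_i\in\mathcal M$ for finitely many disjoint Borel sets $B_i$. Enumerate $\CC$ and choose at each point the vector among $\hat u_1,\dots,\hat u_k$ nearest to $\beta$. These sections converge pointwise to $\beta$.
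\end{proof}

\begin{thm}[Pointwise semigroup]\label{thm:kernel}
There is a semigroup $(K_t)$ of linear operators on the bounded Borel sections of $\Ht$ over $X_0$, with $K_0=I$, such that:
\begin{enumerate}
\item $\Phi(K_t\beta)\le P_t\Phi(\beta)$ everywhere, and $K_t$ preserves bounded pointwise convergence;
\item for $u\in\CC$, we have $K_qu=S_qu\in\CC$ when $q\in\Q_+$, and $|K_tu-K_su|\le C_u|t-s|$;
\item $K_t\beta=S_t\beta$ a.e.
\end{enumerate}
\end{thm}
\begin{proof}
For $u\in\CC$, let $K_tu$ be the uniform limit of $S_qu$ as $q\downarrow t$ through rationals. It exists by (a) and \eqref{eq:lip}, and it satisfies 2. By (a) and (b), $\Phi(K_tu)\le P_t\Phi(u)$.

Fix $x$ and $t$, and let $|\beta|\le M\in\mathbb N$. Apply Lemma~\ref{lem:density} to the closure of $\{u\in\CC:|u|\le1\}$ in $L^1(P_t(x,\cdot))$. It gives $u_j\in\CC$ with $|u_j|\le M$ and $P_t|u_j-\beta|(x)\to0$. By \eqref{eq:ac}, $K_tu_j(x)$ converges to a limit $K_t\beta(x)$ that does not depend on the sequence. The limit is linear in $\beta$ and satisfies the inequality in 1. Another use of \eqref{eq:ac} shows that $K_t$ preserves bounded pointwise convergence.

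Finally, consider the sections $\beta$ such that, for all $s$ and $t$, the section $K_t\beta$ is Borel, $K_sK_t\beta=K_{s+t}\beta$, and $K_t\beta=S_t\beta$ a.e. They form a vector space that is closed under bounded pointwise limits. It contains $\CC$ by 2. By Lemma~\ref{lem:density}, it contains every bounded Borel section.
\end{proof}

\chapter{Uniformly Integrable Transport}\label{ch:transport}
\section*{Overview}
Section~\ref{sec:transport} first passes from a uniform transport to a Jensen semigroup. It then proves uniqueness and existence in the other direction, which completes the main theorem. Section~\ref{sec:conseq} treats power gauges, the product formula and damped transport. Section~\ref{sec:examples} gives an application on manifolds and the counterexamples.

\section*{Prior work}
Meyer \cite{Mey} represented positive scalar semigroups dominated by $(P_t)$ through multiplicative functionals. Pinsky \cite{Pin} introduced operator-valued multiplicative functionals. For differential systems they can be obtained from linear stochastic equations, as in Stroock \cite{Str} and G\"uneysu \cite{Gun}. Must\u a\c tea \cite{Mus} gave a functional-analytic construction on smooth Hermitian bundles, using dyadic partitions of the path. Random maps that are linear only almost surely are the strong random operators of Skorokhod \cite{Sko}.

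The outline of our existence proof is Misumi's \cite[Section~3.1]{Mis}: differentiate a functional on cylinder sections, regularize the scalar pairings, and treat the norm by the section theorem. Restarting at a small time in the uniqueness proof also comes from there. That construction uses $\|\UU_t\|\le1$ at each stage, and we have to do without it. Our converse combines the de la Vall\'ee Poussin criterion with the Snell envelope. When $X$ is a point, it is a version of Feller's renorming argument \cite{Fel}.

\section{Multiplicative stochastic transport}\label{sec:transport}
\subsection{Transports}
\begin{dfn}\label{dfn:transport}
A \emph{transport} on a Banach bundle $\HH$ is a family of maps
\[
 \UU_t(\omega)\colon\HH^*_{\X_0(\omega)}\longrightarrow\HH^*_{\X_t(\omega)},\qquad t\ge0,
\]
such that $(v,\omega)\mapsto\UU_t(\omega)v$ is $\mathcal B(\HH^*)\otimes\F^0_{t+}$-measurable. We require the following for q.e.\ $x$ and all $v,w\in\HH_x^*$, $c\in\mathbb R$ and $s,t\ge0$:
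\begin{enumerate}
\item $\UU_0v=v$ and $\UU_t(v+cw)=\UU_tv+c\UU_tw$, $\PP_x$-a.s.;
\item $\UU_{s+t}v=(\UU_t\circ\theta_s)\UU_sv$, $\PP_x$-a.s.;
\item the family $(|\UU_rv|)_{r\le t}$ is uniformly integrable under $\PP_x$.
\end{enumerate}
The transport is \emph{strongly multiplicative} if $s$ in 2 may be any bounded stopping time. It is \emph{associated} with a bundle semigroup if, for each $t$ and each bounded Borel $\alpha$, identity (R) holds for a.e.\ $x$ and all $v\in\HH_x^*$. It is \emph{uniform} if
\begin{equation}\label{eq:uniform}
 \lim_{r\to\infty}\ \sup_{x,v,\tau}\ \E_x\bigl[|\UU_\tau v|;\ |\UU_\tau v|>r\bigr]=0.
\end{equation}
Here $x$ ranges over some absorbing set of full measure, $|v|\le1$, and $\tau\le1$ ranges over stopping times with finitely many dyadic values.
\end{dfn}

\begin{dfn}
A transport on a fine realization is \emph{weakly right} if, for each $u\in\DD$, for q.e.\ $x$ and every $v\in\Ht_x^*$, the process $\<\tilde u(\X_t),\UU_tv\>$ is $\PP_x$-a.s.\ right-continuous. It is a \emph{right transport} if the same also holds for $|\UU_tv|$.
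\end{dfn}

\subsection{From transports to Jensen semigroups}
The next theorem assumes no regularity of paths.

\begin{thm}[Necessity of Jensen's inequality]\label{thm:converse}
Let $(S_t)$ be a bundle semigroup associated with a uniform transport on $\HH$. Then, for some $c\ge0$, some renorming of $\HH$ and some gauge, $(e^{-ct}S_t)$ is a Jensen semigroup.
\end{thm}
\begin{proof}
We work on an absorbing set of full measure on which conditions 1--3 and \eqref{eq:uniform} hold.
\begin{itemize}
\item We first find a submultiplicative moment. Choose $r_n\ge e$ so that the supremum in \eqref{eq:uniform} at $r=r_n$ is at most $2^{-n}$. Put
\[
 \psi(s)=s\Bigl(1+\sum_{n\ge1}1\wedge\frac{\log^+s}{2^n\log r_n}\Bigr).
\]
The sum is a nondecreasing, subadditive and unbounded function of $\log^+s$. Hence $\psi(st)\le\psi(s)\psi(t)$, $\psi(s)=s$ for $s\le1$, and $\psi(s)/s\to\infty$.

Let $A_0<\infty$ bound $\E_x|\UU_\tau v|$ for $x,v,\tau$ as in \eqref{eq:uniform}. Splitting at $r_n$ shows that the $n$th term contributes at most $2^{-n}(A_0+1)$ to $\E_x\psi(|\UU_\tau v|)$. With $A=2A_0+1$, homogeneity and submultiplicativity give
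\begin{equation}\label{eq:psi}
 \E_x\psi(|\UU_\tau v|)\le A\psi(|v|)\qquad\text{for all $v$ and all these $\tau$.}
\end{equation}

\item We next solve a stopping problem. Let $e^c=2A$ and $\V_t=e^{-ct}\UU_tv$. By conditions 1 and 2, $\V$ is an $(\F_t)$-Markov process in $\HH^*$ with a Borel transition function $\Pi_t$. For $N\in2^{-n}\mathbb Z_+$, let $F_{n,N}(v)$ be the supremum of $\E_x\psi(|\V_\tau|)$ over stopping times with values in $2^{-n}\mathbb Z\cap[0,N]$. Backward induction gives
\[
 F_{n,0}=\psi(|\cdot|),\qquad F_{n,N+2^{-n}}=\psi(|\cdot|)\vee\Pi_{2^{-n}}F_{n,N}.
\]
These functions are Borel and even, and they increase with $n$ and $N$. Their limit $F$ satisfies $\Pi_tF\le F$ for dyadic $t$.

By \eqref{eq:psi}, $F_{n,1}\le A\psi(|\cdot|)$ and $\E_x\psi(|\V_k|)\le2^{-k}\psi(|v|)$ for integers $k\ge0$. Conditioning at time $k$ therefore gives
\[
 \E_x[\psi(|\V_\tau|);\ k\le\tau<k+1]\le\E_xF_{n,1}(\V_k)\le2^{-k}A\psi(|v|).
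\]
Summing over $k$, we obtain $\psi(|v|)\le F(v)\le2A\psi(|v|)$.

\item We now define $\Phi(a)=\sup_v(\<a,v\>-F(v))$. This function is nonnegative, even and convex, and
\[
 |a|-2A\le\Phi(a)\le\sup_{s\ge0}\bigl(s|a|-\psi(s)\bigr).
\]
The right side is a finite convex function of $|a|$ that vanishes for $|a|\le1$. So $\{\Phi\le1\}$ lies between the balls of radii $1$ and $2A+1$. We take it as the new unit ball.

For $\xi\in\mathcal S$, the set $\{\Phi(\xi)>r\}$ is a projection of a Borel subset of $\HH^*$. It is analytic, and hence $m$-measurable. Thus all $\Phi(\xi)$ are Borel outside one Borel null set. On that set we keep the old norm and put $\Phi=|\cdot|$. The new norm of $\xi$ is $\inf\{r\in\Q,\ r>0:\Phi(\xi/r)\le1\}$, which is Borel, and $\Phi$ is a gauge for it.

\item We finally verify (J). For dyadic $t$, a.e.\ $x$ and every $v$,
\[
 \<e^{-ct}S_t\alpha(x),v\>-F(v)\le\E_x\bigl[\<\alpha(\X_t),\V_t\>-F(\V_t)\bigr]\le P_t\Phi(\alpha)(x).
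\]
The change on a null set is harmless here, because $mP_t\ll m$. Taking the supremum over $v$ gives (J) at dyadic times. Both sides of (J) are right-continuous in measure, so it holds at all times.\qedhere
\end{itemize}
\end{proof}

\subsection{Parallel lifts}
Until Theorem~\ref{thm:main}, $(S_t)$ is a Jensen semigroup, and $\Ht$, $\CC$, $X_0$ and $K_t$ are as in Section~\ref{sec:real}. Fix $x\in X_0$ and a bounded stopping time $\tau$.

\begin{dfn}
For $h\ge0$, let $\V_h\in\Ht^*_{\X_{\tau+h}}$ be $\F_{\tau+h}$-measurable with $\E_x|\V_h|<\infty$. We call $(\V_h)$ \emph{parallel after $\tau$} if
\begin{equation}\label{eq:par}
 \E_x\bigl[\<\beta(\X_{\tau+h}),\V_h\>\bigm|\F_{\tau+s}\bigr]=\<K_{h-s}\beta(\X_{\tau+s}),\V_s\>
\end{equation}
for all $0\le s\le h$ and all bounded Borel sections $\beta$.
\end{dfn}

\begin{lem}\label{lem:par-uniq}
If $\V$ and $\V'$ are parallel after $\tau$ and $\V_0=\V'_0$ a.s., then $\V_h=\V_h'$ a.s.\ for each $h$.
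\end{lem}
\begin{proof}
Take a bounded $\F_\tau$-measurable $F$, bounded Borel functions $f_i$, times $0\le h_1<\dots<h_n\le h$, and $u\in\CC$. Repeated use of \eqref{eq:par} gives
\[
 \E_x\Bigl[F\prod_if_i(\X_{\tau+h_i})\<u(\X_{\tau+h}),\V_h\>\Bigr]
 =\E_x\bigl[F\<(K_{h_1}f_1K_{h_2-h_1}\cdots f_nK_{h-h_n}u)(\X_\tau),\V_0\>\bigr].
\]
By (B4) and the monotone class theorem, these numbers determine $\<u(\X_{\tau+h}),\V_h\>$ almost surely. The countably many pairings determine $\V_h$.
\end{proof}

\begin{lem}\label{lem:restart}
Let $(\UU_t)$ be measurable as in Definition~\ref{dfn:transport}. Suppose that, for all $y\in X_0$ and $v\in\Ht^*_y$, the family $(\UU_tv)$ is parallel after $0$ under $\PP_y$, starts at $v$, and satisfies $\E_y|\UU_tv|\le|v|$. Let $\mathsf W\in\Ht^*_{\X_\tau}$ be $\F_\tau$-measurable with $\E_x|\mathsf W|<\infty$. Then $\V_h=(\UU_h\circ\theta_\tau)\mathsf W$ is parallel after $\tau$, starts at $\mathsf W$, and satisfies $\E_x[|\V_h|\mid\F_\tau]\le|\mathsf W|$.
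\end{lem}
\begin{proof}
The vector $\V_h$ is $\F_{\tau+h}$-measurable because the filtration is right-continuous. Given $\F_\tau$, the vector $\mathsf W$ is fixed and the shifted path has law $\PP_{\X_\tau}$. This gives the initial value and the bound. It also gives \eqref{eq:par} tested against $F\,(G\circ\theta_\tau)$, for bounded $F$ and $G$ measurable for $\F_\tau$ and $\F_s^0$. By (B4), these tests suffice.
\end{proof}

\subsection{Uniqueness of transport}
\begin{thm}[Uniqueness]\label{thm:uniq}
Let $\UU$ and $\UU'$ be weakly right transports on the fine realization of a Jensen semigroup, both associated with it. Then, for q.e.\ $x$ and every $v\in\Ht_x^*$,
\[
 \PP_x(\UU_tv=\UU'_tv\text{ for all }t\ge0)=1.
\]
\end{thm}
\begin{proof}
By association, there is a Borel null set $B$ such that
\begin{equation}\label{eq:proper}
 \E_x\<\beta(\X_t),\UU_tv\>=\<K_t\beta(x),v\>
\end{equation}
for all $x\notin B$, $v\in\Ht_x^*$, $\beta\in\CC$ and $t\in\Q_+$. Choose an absorbing set $X_1\subset X_0$ of full measure on which $R_1\one_B=0$, conditions 1--3 hold, and the pairings with $\CC$ are right-continuous.

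For $x\in X_1$ there are times $s_n\downarrow0$ with $\PP_x(\X_{s_n}\in B)=0$. For $u\in\CC$ and $q\in\Q_+$, multiplicativity and the Markov property give
\[
 \E_x\<u(\X_{s_n+q}),\UU_{s_n+q}v\>=\E_x\<K_qu(\X_{s_n}),\UU_{s_n}v\>.
\]
Since $K_qu\in\CC$, right-continuity and condition 3 let us pass to the limit. So \eqref{eq:proper} holds at every $x\in X_1$. It extends to real $t$ in the same way, and to all bounded Borel $\beta$ by Lemma~\ref{lem:density}.

Multiplicativity and the Markov property now show that $(\UU_tv)$ is parallel after $0$ for $x\in X_1$. The same applies to $\UU'$. Lemma~\ref{lem:par-uniq} gives equality at rational times, and right-continuity of the pairings gives it at all times.
\end{proof}

\subsection{Existence of transport}
\begin{thm}[Existence]\label{thm:ex}
Every Jensen semigroup is associated with a strongly multiplicative, uniform right transport on its fine realization. For q.e.\ $x$, every $v\in\Ht_x^*$ and every bounded stopping time $\tau$,
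\begin{equation}\label{eq:bounds}
 \E_x|\UU_\tau v|\le|v|,\qquad\E_x\Psi(\UU_\tau v)\le\Psi(v).
\end{equation}
\end{thm}
\begin{proof}
We construct the transport over $X_0$. Elsewhere we put $\UU_0=I$ and $\UU_t=0$ for $t>0$. Lemma~\ref{lem:fixed} treats fixed times, and Lemma~\ref{lem:regular} regularizes the pairings. Lemma~\ref{lem:strong} treats stopping times, and Lemma~\ref{lem:norm} treats the norm.

Uniform integrability will always come from part 3 of Lemma~\ref{lem:gauge}. It shows that $\E\Psi(\V)\le1$ implies
\begin{equation}\label{eq:ui}
 \E[|\V|;C]\le\frac{1+\phi(r)\PP(C)}{r}\qquad\text{for every event $C$ and every $r>0$.}
\end{equation}

\begin{lem}\label{lem:fixed}
There are $\mathcal B(\Ht^*)\otimes\F^0_t$-measurable maps $\UU^0_t$ with the following properties for $x\in X_0$ and $v\in\Ht_x^*$. The family $(\UU^0_tv)$ starts at $v$ and is parallel after $0$. It is almost surely linear in $v$, and it satisfies \eqref{eq:bounds} at deterministic times.
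\end{lem}
\begin{proof}\;
\begin{itemize}
\item We first extend (J) to path space. Fix $t$, times $0\le t_1<\dots<t_n\le t$, and $n$ finite Borel partitions of $X_0\cup\{\Delta\}$. With $B_i$ running through the $i$th partition, and with bounded Borel sections $\beta_{B_1\dots B_n}$, put
\begin{align*}
 \Xi&=\sum\one_{B_1}(\X_{t_1})\cdots\one_{B_n}(\X_{t_n})\,\beta_{B_1\dots B_n}(\X_t),\\
 \Lambda_t\Xi&=\sum K_{t_1}\one_{B_1}K_{t_2-t_1}\cdots\one_{B_n}K_{t-t_n}\beta_{B_1\dots B_n}.
\end{align*}
Write $\Xi=\sum\one_{B_1}(\X_{t_1})\,\Xi_{B_1}\circ\theta_{t_1}$. Then $\Lambda_t\Xi=K_{t_1}\bigl(\sum\one_{B_1}\Lambda_{t-t_1}\Xi_{B_1}\bigr)$. The sets $B_1$ are disjoint, so induction on $n$, Theorem~\ref{thm:kernel} and the Markov property give
\begin{equation}\label{eq:cyl}
 \Phi(\Lambda_t\Xi(x))\le\E_x\Phi(\Xi).
\end{equation}
Refining a partition or inserting a time does not change $\Lambda_t\Xi$. By \eqref{eq:cyl} and \eqref{eq:ac}, applied to a difference, $\Lambda_t\Xi(x)$ depends only on the $\PP_x$-class of $\Xi$.

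\item We next take densities. For $u\in\CC$ and a cylinder event $C\in\F_t^0$, put
\[
 \nu^u_v(C)=\<\Lambda_t(\one_Cu(\X_t))(x),v\>.
\]
This is additive in $C$. By \eqref{eq:ac}, its absolute value is at most $|v|\|u\|_\infty(1+\phi(k)\PP_x(C))/k$ for every $k$. So it extends to a finite signed measure on $\F_t^0$ that is absolutely continuous with respect to $\PP_x$.

By right-continuity of paths, there is a refining sequence of finite cylinder partitions that generates $\F_t^0$. On the atoms $C$ take the ratios $\nu^u_v(C)/\PP_x(C)$, with $0/0=0$. Their upper limit $Z^u$ is jointly measurable in $(v,\omega)$. By martingale convergence, it is a density of $\nu_v^u$. Uniqueness of densities makes it almost surely $\Q$-linear in $u$ and linear in $v$.

\item We now assemble the densities into a vector. For a cylinder partition $(C_i)$ and $\Xi=\sum\one_{C_i}u_i(\X_t)$, inequality \eqref{eq:cyl} gives
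\[
 \E_x\sum_i\one_{C_i}\bigl(Z^{u_i}-\Phi(u_i(\X_t))\bigr)\le\<\Lambda_t\Xi(x),v\>-\Phi(\Lambda_t\Xi(x))\le\Psi(v).
\]
By approximation, the outer inequality holds for all finite $\F_t^0$-measurable partitions. Enumerate $\CC$ with $u_1=0$, and choose the partition that selects the largest of the first $k$ terms. Monotone convergence gives
\[
 \E_xY\le\Psi(v),\qquad Y:=\sup_{u\in\CC}\bigl(Z^u-\Phi(u(\X_t))\bigr).
\]
If $|v|\le1$, then $\Psi(v)\le1$, so $Y<\infty$ almost surely. We have $Z^u\le Y+1$ whenever $|u(\X_t)|\le1$. By $\Q$-linearity, $|Z^u|\le(Y+1)|u(\X_t)|$ for all $u$. Hence $(\X_t,(Z^u)_{u\in\CC})$ is almost surely a point of $\Ht^*$. By homogeneity, this holds for every $v$.

Call this point $\UU^0_tv$, and use the zero vector where it is undefined. Then $\Psi(\UU_t^0v)=Y$ almost surely, which proves the second bound.

\item We finally check the remaining properties. By Lemma~\ref{lem:density} and dominated convergence,
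\begin{equation}\label{eq:rep}
 \E_x\<\Xi,\UU_t^0v\>=\<\Lambda_t\Xi(x),v\>
\end{equation}
for every cylinder section $\Xi$. If $|\Xi|\le1$, the right side is at most $|v|$. Taking $\Xi=\sum\one_{C_i}\hat u_i(\X_t)$ and maximizing as above gives $\E_x|\UU^0_tv|\le|v|$.

For $t=0$, \eqref{eq:rep} gives $\UU^0_0v=v$ almost surely. For $s\le t$ and a cylinder event $C\in\F^0_s$, we have $\Lambda_t(\one_C\beta(\X_t))=\Lambda_s(\one_CK_{t-s}\beta(\X_s))$. With \eqref{eq:rep}, this is \eqref{eq:par}.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:regular}
There is an associated transport $\UU$, progressively measurable for $(\F^0_{t+})$, with the following properties for $x\in X_0$ and $v\in\Ht_x^*$. For each $t$, $\UU_tv=\UU^0_tv$ almost surely. Almost surely, the pairings $\<u(\X_t),\UU_tv\>$ with $u\in\CC$ are right-continuous, and
\begin{equation}\label{eq:N}
 |\UU_tv|\le N_t:=\lim_{q\downarrow t,\ q\in\Q}|\UU_qv|<\infty\qquad\text{for all }t.
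\end{equation}
\end{lem}
\begin{proof}
Lemmas~\ref{lem:par-uniq} and~\ref{lem:restart}, with a constant stopping time, show that $\UU^0$ satisfies condition 2 of Definition~\ref{dfn:transport}. Put $\V_t=\UU^0_tv$. By the Markov property and Lemma~\ref{lem:fixed}, $|\V_t|$ is a supermartingale, and so is $\Psi(\V_t)$ when $\Psi(v)<\infty$. By \eqref{eq:ui} and homogeneity, the family $(|\V_t|)$ is uniformly integrable.

Put $Z_t^u=\<u(\X_t),\V_t\>$. By \eqref{eq:par} and Theorem~\ref{thm:kernel},
\begin{equation}\label{eq:drift}
 \bigl|\E_x[Z^u_{t+h}\mid\F_t]-Z^u_t\bigr|\le C_uh|\V_t|.
\end{equation}
Therefore $Z_t^u+C_u(T-t)|\V_t|$ is a supermartingale on $[0,T]$. Consequently the rational right limits $N_t$ of $|\V|$ and $Z^u_{t+}$ of $Z^u$ exist for all $t$, almost surely. They are right-continuous in $t$. Property (a) gives
\[
 |Z^u_{t+}|\le|u(\X_t)|\,N_t.
\]
So the numbers $Z^u_{t+}$ are the coordinates of a vector in $\Ht^*_{\X_t}$ of norm at most $N_t$.

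Put $\UU_0v=v$. For $t>0$, let $\UU_tv$ have the coordinates $\limsup_nZ^u_{q_n(t)}$, where $q_n(t)=2^{-n}(\lfloor2^nt\rfloor+1)$. Use zero when these do not define a point of $\Ht^*_{\X_t}$. This definition has the required measurability.

For fixed $t$, $Z^u_{q_n(t)}\to Z^u_{t+}$ in $L^1$, and the limit is $\F_t$-measurable. By \eqref{eq:drift}, $Z^u_{t+}=Z^u_t$ almost surely. Thus $\UU_tv=\UU^0_tv$ almost surely. Conditions 1--3 pass from $\UU^0$ to $\UU$. Association follows from \eqref{eq:par} and $K_t\beta=S_t\beta$ a.e.
\end{proof}

\begin{lem}\label{lem:strong}
The transport $\UU$ satisfies \eqref{eq:bounds}, and it is uniform and strongly multiplicative.
\end{lem}
\begin{proof}
Now put $\V_t=\UU_tv$. Let $\tau$ be a bounded stopping time and let $\tau_n=q_n(\tau)$. Each $\tau_n$ takes finitely many values, so optional sampling gives \eqref{eq:bounds} at $\tau_n$. The formulas
\begin{equation}\label{eq:sup}
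 |\V_t|=\sup_{u\in\CC}\<\hat u(\X_t),\V_t\>,\qquad
 \Psi(\V_t)=\sup_{u\in\CC}\bigl(\<u(\X_t),\V_t\>-\Phi(u(\X_t))\bigr)
\end{equation}
express both quantities as suprema of right-continuous processes. Fatou's lemma therefore gives \eqref{eq:bounds} at $\tau$. By \eqref{eq:ui}, the transport is uniform. Moreover, for fixed $v$, the variables $|\V_\tau|$ are uniformly integrable over all bounded stopping times.

Let $u\in\CC$ and $h\in\Q_+$, and let $F$ be bounded and $\F_\tau$-measurable. Splitting over the values of $\tau_n$ gives
\[
 \E_x\bigl[F\<u(\X_{\tau_n+h}),\V_{\tau_n+h}\>\bigr]=\E_x\bigl[F\<K_hu(\X_{\tau_n}),\V_{\tau_n}\>\bigr].
\]
Since $K_hu\in\CC$, we may let $n\to\infty$ and replace $\tau_n$ by $\tau$. The identity extends to real $h$ by a limit from the right. It extends to bounded Borel sections by Lemma~\ref{lem:density}.

Applying it with $\tau+s$ in place of $\tau$ shows that $(\V_{\tau+h})_{h\ge0}$ is parallel after $\tau$. By Lemma~\ref{lem:restart}, so is $((\UU_h\circ\theta_\tau)\V_\tau)_{h\ge0}$. Lemma~\ref{lem:par-uniq} shows that the two agree.
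\end{proof}

\begin{lem}\label{lem:norm}
The transport $\UU$ is a right transport.
\end{lem}
\begin{proof}
Keep $\V_t=\UU_tv$. For fixed $t$, Fatou's lemma and the supermartingale property give $\E_xN_t\le\E_x|\V_t|$. By \eqref{eq:N}, $N_t=|\V_t|$ almost surely. By Fubini's theorem, almost every path satisfies this equality for Lebesgue-a.e.\ $t$.

Let $\tau$ be a bounded stopping time. A second use of Fubini's theorem gives deterministic $h_n\downarrow0$ with $N_{\tau+h_n}=|\V_{\tau+h_n}|$ almost surely. Strong multiplicativity and Lemma~\ref{lem:restart} yield
\[
 \E_xN_\tau\le\liminf_n\E_x|\V_{\tau+h_n}|\le\E_x|\V_\tau|.
\]
Together with \eqref{eq:N}, this shows that $N_\tau=|\V_\tau|$ almost surely. The process $N$ is adapted and right-continuous, and $|\V|$ is optional by \eqref{eq:sup}. By the section theorem they are indistinguishable. So $|\V|$ is right-continuous.

Finally, let $u\in\DD$. The functions $|\tilde u-w|$, $w\in\CC$, are finely continuous. Hence, for q.e.\ $x$, almost surely and for all $t$ and $w$,
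\[
 \limsup_{r\downarrow t}\bigl|\<\tilde u(\X_r),\V_r\>-\<\tilde u(\X_t),\V_t\>\bigr|\le2|\V_t|\,|\tilde u-w|(\X_t).
\]
The infimum of the right side over $w$ is zero.
\end{proof}
This proves Theorem~\ref{thm:ex}.
\end{proof}

\begin{thm}[Characterization]\label{thm:main}
For a bundle semigroup $(S_t)$ on $\HH$, the following are equivalent.
\begin{enumerate}
\item For some $c\ge0$, some renorming of $\HH$ and some gauge, $(e^{-ct}S_t)$ is a Jensen semigroup.
\item $(S_t)$ is associated with a uniform transport on a Banach bundle that is identified a.e.\ with a renorming of $\HH$.
\end{enumerate}
In that case the fine realization of $(e^{-ct}S_t)$ carries a right transport associated with $(S_t)$. It is uniform and strongly multiplicative, and it is unique in the sense of Theorem~\ref{thm:uniq}.
\end{thm}
\begin{proof}
Multiplication of $S_t$ and $\UU_t$ by $e^{\pm ct}$ preserves association, uniformity, strong multiplicativity and right-continuity. Apply Theorems~\ref{thm:converse}, \ref{thm:uniq} and~\ref{thm:ex}.
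\end{proof}

\section{Basic consequences}\label{sec:conseq}
\subsection{Power gauges and Kato forms}
\begin{cor}\label{cor:power}
Let $1\le p<\infty$. A bundle semigroup satisfies $|S_t\alpha|^p\le P_t|\alpha|^p$ if and only if it is associated with a transport, on a bundle identified a.e.\ with $\HH$, such that
\[
 \bigl\||\UU_tv|\bigr\|_{L^{p'}(\PP_x)}\le|v|\qquad\text{for q.e.\ $x$ and all $t$ and $v$.}
\]
Suppose also that the fibers are Hilbert spaces. If their dimension is bounded, the right transport can be chosen to consist of linear operators. If $p=1$, it can be chosen to consist of linear contractions, in any dimension.
\end{cor}
\begin{proof}
For $\Phi=|\cdot|^p$ with $p>1$, the function $\Psi$ is a positive multiple of $|\cdot|^{p'}$. For $p=1$, it is zero on the unit ball and infinite outside. So \eqref{eq:bounds} and homogeneity give the bound. The converse is H\"older's inequality.

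For Hilbert fibers, the Gram--Schmidt process gives Borel sections $e_j$ of $\Ht^*$ whose nonzero values form orthonormal bases. Redefine $\UU_t(\omega)$ as the linear operator, or for $p=1$ the linear contraction, that sends each $e_j(\X_0)$ to $\UU_te_j(\X_0)$. Use zero if there is none.

By right-continuity, each linear relation holds almost surely for all $t$ at once. In bounded dimension this shows that each $\UU_\cdot v$ changes only on a null set of paths. For $p=1$ we also have $\sup_t|\UU_tv|\le|v|$ almost surely. This gives the same conclusion for rational combinations of the $e_j(x)$, and then for all $v$ by approximation.
\end{proof}

\begin{rem}
Let $(S_t)$ come from a Kato form on $L^2(m_0;\HH)$. In Theorem~\ref{thm:real-ex}, choose the $\alpha_k$ in $L^2(m_0;\HH)$ with dense span. Then $\CC$ is dense in the form domain. Our fibers and those of \cite[Theorem~2.1.7]{Mis} are completions of $\CC$ for the same seminorms. So the fine realization is the quasi-realization.

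Corollary~\ref{cor:power} with $p=1$ now gives a contractive quasi-right transport. Its association is automatically proper by \cite[Lemma~3.1.13]{Mis}. Theorem~\ref{thm:uniq}, applied to a countable dense set of vectors, gives uniqueness. This recovers the main theorem of \cite{Mis}. Uniqueness holds here without assuming right-continuity of the norm.
\end{rem}

\subsection{Product formula}
Run the proof of Lemma~\ref{lem:fixed} with $\sigma(\X_h)$ in place of $\F_h^0$. It gives a jointly Borel density $k_h(x,y)v\in\Ht_y^*$ such that
\[
 \<K_h\beta(x),v\>=\int\<\beta(y),k_h(x,y)v\>\,P_h(x,dy),\qquad\int|k_h(x,y)v|\,P_h(x,dy)\le|v|.
\]
When heat kernels exist, $k_h$ is the dual of the kernel of $S_h$ divided by the kernel of $P_h$.

\begin{cor}\label{cor:product}
Let $(S_t)$ be a Jensen semigroup with Hilbert fibers. For q.e.\ $x$ and all $v$ and $t>0$, with $h=2^{-n}t$,
\[
 \UU_tv=\lim_{n\to\infty}k_h(\X_{t-h},\X_t)\cdots k_h(\X_h,\X_{2h})\,k_h(\X_0,\X_h)v.
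\]
The convergence is in the fiber norm, $\PP_x$-a.s.\ and in $L^1(\PP_x)$.
\end{cor}
\begin{proof}
Embed the dual fibers in $\ell^2$ by the frame $(e_j)$. By the Markov property, the $n$th product is integrable and satisfies \eqref{eq:rep} for cylinder sections with times in $h\mathbb Z$. So it is the conditional expectation of $\UU_tv$ given $\X_0,\X_h,\dots,\X_t$. These $\sigma$-fields increase to $\F^0_t$. Now apply Hilbert-valued martingale convergence.
\end{proof}

\subsection{Damped transport}
The damped transport of \cite[Section~3.2.1]{Mis} starts from a Kato form and an operator-valued potential. The next result needs only a scalar upper bound for the semigroup.

\begin{cor}\label{cor:fk}
Let $A$ be a positive continuous additive functional with $\E_xA_{t_0}\le a<1$ q.e., for some $t_0>0$. Let $(S_t)$ be a bundle semigroup, or a strongly continuous semigroup on $L^2(m_0;\HH)$ with $m_0$ equivalent to $m$. Suppose that, for some $1\le p<\infty$ and all $t$ and bounded $\alpha$,
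\[
 |S_t\alpha|^p(x)\le\E_x\bigl[e^{A_t}|\alpha(\X_t)|^p\bigr]\quad\text{a.e.}
\]
Then the conclusions of Theorem~\ref{thm:main} hold. The realization may be given norms that agree a.e.\ with the original ones.
\end{cor}
\begin{proof}
Choose $b>1$ with $ab<1$. Khasminskii's lemma gives $\E_xe^{bA_{t_0}}\le(1-ab)^{-1}$ q.e. So for large $c$ the function
\[
 g(x)=c\,\E_x\int_0^\infty e^{bA_t-ct}\,dt
\]
lies between $1$ and a constant. The Markov property gives $\E_x[e^{bA_t}g(\X_t)]\le e^{ct}g(x)$. By (B3), we may take $g$ to be Borel and finely continuous, with the same bounds.

Put $w=g^{-1/(bp)}$. H\"older's inequality with exponents $b$ and $b'$ gives
\[
 \bigl(w\,|e^{-ct/(bp)}S_t\alpha|\bigr)^{pb'}\le P_t\bigl((w|\alpha|)^{pb'}\bigr)\quad\text{a.e.}
\]
Thus condition 1 of Theorem~\ref{thm:main} holds for the norm $w|\cdot|$, after Remark~\ref{rem:extend} in the $L^2$ case. Finally, divide the norms of the realization by $w$. This preserves all the continuity properties, because $w$ is finely continuous.
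\end{proof}

\begin{ex}\label{ex:tamed}
Consider a Dirichlet space tamed in the sense of \cite{ERST} by a signed measure $\kappa$, under the assumptions of \cite{Kuw}. In particular $2\kappa^-$ is in the extended Kato class, so $A^{\kappa^-}$ meets the condition on $A$. The Hodge heat flow on one-forms satisfies
\[
 |S_t\omega|(x)\le\E_x\bigl[e^{-A^\kappa_t}|\omega(\X_t)|\bigr]\quad\text{a.e.}
\]
This is due to Braun \cite[Theorem~8.41]{Bra} under an additional assumption, and to Kuwae \cite[Theorem~1.2]{Kuw} without it. By Corollary~\ref{cor:fk}, the Hodge heat flow has a unique right transport on its fine realization, whose fibers are Hilbert spaces. No Weitzenb\"ock potential and no upper curvature bound is needed.
\end{ex}

\section{On Riemannian manifolds and other examples}\label{sec:examples}
\subsection{Connections that do not preserve the metric}
Let $M$ be a compact Riemannian manifold with smooth, possibly empty, boundary, and let $\X$ be reflecting Brownian motion. Let $E$ be a metric vector bundle with a metric connection $D$. For bounded measurable bundle maps $A\colon T^*M\otimes E\to E$ and $B\colon E\to E$, put
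\[
 \mathfrak a(\alpha,\beta)=\int_M\Bigl(\tfrac12\<D\alpha,D\beta\>-\<AD\alpha+B\alpha,\beta\>\Bigr)\,d\mathrm{vol}.
\]
The domain is $W^{1,2}(E)$ for Neumann conditions. For mixed conditions, $E$ is a tensor bundle and the domain consists of the sections that are tangential at the boundary. The form is closed and sectorial, so it defines an analytic semigroup $(S_t)$. It need not be symmetric, and $(S_t)$ need not satisfy (K).

\begin{prp}
The semigroup $(S_t)$ has a unique right transport as in Theorem~\ref{thm:main}. It consists of linear operators and satisfies $\E_x|\UU_tv|^2\le e^{ct}|v|^2$, where $c=\|A\|_\infty^2+2\|B\|_\infty$.
\end{prp}
\begin{proof}
Let $g\ge0$ be smooth, and put $f_s=P_{t-s}g$ and $\alpha_s=S_s\alpha$. For $0<s<t$, the function $f_s$ is smooth and satisfies the Neumann condition, and $f_s\alpha_s$ lies in the form domain. Hence
\begin{align*}
 \frac d{ds}\int f_s|\alpha_s|^2&=\frac12\int\<df_s,d|\alpha_s|^2\>-2\mathfrak a(\alpha_s,f_s\alpha_s)\\
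 &=\int f_s\bigl(2\<AD\alpha_s+B\alpha_s,\alpha_s\>-|D\alpha_s|^2\bigr)\le c\int f_s|\alpha_s|^2.
\end{align*}
Integration in $s$ gives $|S_t\alpha|^2\le e^{ct}P_t|\alpha|^2$. Apply Remark~\ref{rem:extend}, Theorem~\ref{thm:main} and Corollary~\ref{cor:power} to $e^{-ct/2}S_t$.
\end{proof}

\subsection{Sharpness}
\begin{ex}[Powers do not suffice]\label{ex:jump}
On $\mathbb R/\mathbb Z$, let $P_tf=e^{-t}f+(1-e^{-t})\int f$. Let $T$ be an even probability density, and let $(S_t)$ be the self-adjoint semigroup generated by $f\mapsto T*f-f$. It is associated with the product $\UU_t$ of the factors $T(\X_s-\X_{s-})$ over the jump times $s\le t$. This product is a martingale whose law does not depend on the starting point. So the transport is uniform, and Theorem~\ref{thm:converse} provides a gauge.

Suppose that a power $|\cdot|^p$ were a possible gauge, after renorming and multiplication by $e^{-ct}$. Since $S_1f\ge e^{-1}T*f$ for $f\ge0$, we would have
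\[
 (T*f)^p\le C\Bigl(f^p+\int f^p\Bigr)\quad\text{a.e., for bounded }f\ge0.
\]
The function $T*f$ is continuous. Taking $f$ to vanish near $0$ gives $\int Tf\le C^{1/p}\|f\|_p$, and hence $T\in L^{p'}$. So $p=1$ is impossible when $T\notin L^\infty$. Every $p<\infty$ is impossible when $T$ lies in no $L^r$ with $r>1$.
\end{ex}

\begin{ex}[The endpoint $p=\infty$ and the constant]
Let $\X$ be Brownian motion on $\mathbb R$, with heat kernel $p_t$. For $0<\varepsilon<1$, skew Brownian motion gives the excursions from zero independent signs of mean $\varepsilon$. Its semigroup $(S_t)$ has the kernel
\[
 p_t(y-x)+\varepsilon\operatorname{sgn}(y)\,p_t(|x|+|y|);
\]
see \cite{Lej}. It is a bundle semigroup, and
\[
 \|S_tf\|_\infty\le\|f\|_\infty,\qquad|S_tf|\le(1+\varepsilon)P_t|f|.
\]
Suppose that it had an associated transport. Testing multiplicativity on countably many cylinder events would make the law of skew Brownian motion absolutely continuous with respect to $\PP_x$ on $\F_1^0$, for a.e.\ $x$.

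On the event that zero is hit before time one, list the excursions completed before time one by decreasing length. Their signs have asymptotic mean $\varepsilon$ under one law and $0$ under the other. This event has positive probability, so no associated transport exists.
\end{ex}

\begin{ex}[Bounded operators cannot be required]
Let $\X$ consist of countably many independent Brownian motions on the circle, with real increments $W^k_t$. On the trivial bundle with fiber $\ell^2$, put
\[
 (\UU_tv)_k=e^{W^k_t-t}v_k.
\]
Then $\E_x|\UU_tv|^2=|v|^2$. So (R) defines a semigroup with $|S_t\alpha|^2\le P_t|\alpha|^2$. For $t>0$, however, $\sup_ke^{W_t^k}=\infty$ almost surely. Cylinder tests show that any associated transport takes these values on the basis vectors, for a.e.\ starting point. It therefore cannot consist of bounded operators.
\end{ex}

\begin{ex}[Hilbert norms do not suffice]
Let $X$ be a single point. A strongly continuous semigroup on a separable Hilbert space has the uniform transport $\UU_t=S_t^*$. Chernoff \cite{Che} constructed such a semigroup for which no $(e^{-ct}S_t)$ is similar to a contraction semigroup. Jensen semigroups are contractive by \eqref{eq:l1}. So the new norm in Theorem~\ref{thm:main} cannot be a Hilbert norm in this example, although the original one is.
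\end{ex}

\renewcommand{\bibname}{References}
\end{document}
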